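\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=false]{hyperref}

\title{Donaldson invariants of symplectic manifolds via K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand\cald{\mathcal{D}}
\newcommand\cpbar{\overline{\mathbb{CP}^2}}
\newcommand\zz{\mathbb{Z}}
\newcommand\rr{\mathbb{R}}
\newcommand\cc{\mathbb{C}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Sivek's theorem that the canonical class of a symplectic $4$-manifold with $b_1=0$ and $b^+>1$ is a Donaldson basic class, and the only one of maximal symplectic degree. Fiber sums reduce the problem to the K3 surface. The proof uses neither Seiberg--Witten theory nor the surgery exact triangle, and it involves the Floer homology of no $3$-manifold other than $S^1\times\Sigma$.
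\end{abstract}
\maketitle

\section{Introduction}

This paper gives a short proof that symplectic $4$-manifolds have nonzero Donaldson invariants. For simply connected projective surfaces, nonvanishing goes back to Donaldson \cite{Don-polynomial}. The sharp symplectic statement is the following theorem of Sivek \cite[Theorem 1.1]{Sivek}. Here, as there, basic classes are taken modulo torsion.

\begin{theorem}\label{thm:main}
Suppose that $(X,\omega)$ is a closed symplectic $4$-manifold of Donaldson simple type, that $b_1(X)=0$ and $b^+(X)>1$, and that $[\omega]$ is Poincar\'e dual to $h\in H_2(X;\zz)$. Then:
\begin{enumerate}
\item the canonical class $K_X$ is a basic class;
\item every basic class $K$ satisfies $|K\cdot[\omega]|\leq K_X\cdot[\omega]$, and equality holds exactly when $K=\pm K_X$;
\item $\cald^w_X(h)\neq0$ for every $w\in H^2(X;\zz)$.
\end{enumerate}
\end{theorem}

The inequality in (2) is due to Donaldson \cite{Don-submanifolds}, and the Seiberg--Witten counterpart of (2) to Taubes \cite{Taubes}. We will also see that the simple type hypothesis can be removed.

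By work of Donaldson \cite{Don-pencils} and Smith \cite{Smith}, some blowup of $X$ carries a Lefschetz fibration with a section and with irreducible fibers. The main step is therefore the following.

\begin{theorem}\label{thm:fibration}
Let $X\to S^2$ be a Lefschetz fibration with fiber $\Sigma$ of genus $g\geq3$, which has a section and whose fibers are all irreducible. If $X$ has simple type, $b_1(X)=0$ and $b^+(X)>1$, then some basic class $K$ satisfies $K\cdot\Sigma=2g-2$.
\end{theorem}

There are two earlier approaches to this statement. Sivek \cite{Sivek}, following \cite{KM-witten}, forms a fiber sum of $X$ whose Betti numbers are adjusted so that a known case of Witten's conjecture applies. He then combines Taubes's theorems with Mu\~noz's fiber sum formula \cite{Munoz-gluing}. This route rests on the $SO(3)$-monopole cobordism formula of Feehan and Leness \cite{FL}. (It yields a statement that also allows reducible fibers, $g=2$, and fibrations without a section. We neither need nor reprove those cases.)

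The second approach, announced by Kronheimer and Mrowka \cite[Section 7.9]{KM-excision}, is modeled on an argument of Ozsv\'ath and Szab\'o \cite{OS}. Daemi, Iida and Scaduto \cite[Section 7]{DIS} carry it out for $U(3)$ invariants. One cuts the fibration into cobordisms with one critical point each. One must then determine the top part of the Floer homology of an arbitrary surface bundle over the circle, using excision, and show that each cobordism acts on it isomorphically, which in \cite{OS} is done with the surgery exact triangle.

We keep Sivek's idea of passing to a fiber sum, but we choose one whose invariant needs no computation. Blowing up a genus $g$ pencil on a K3 surface gives a fibration $N$, for which Theorem \ref{thm:fibration} is immediate. A few lines of algebra in the mapping class group produce a fibration $Z$ with
\[ X\#_\Sigma Z\;\cong\;N\#_\Sigma N\#_\Sigma\cdots\#_\Sigma N \]
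for suitable gluing maps. The coefficient of $e^{2g-2}$ in the Donaldson series is multiplicative under fiber sum, up to a nonzero constant. It is nonzero for $N$, hence for the right side, hence for $X$.

The multiplicativity comes from Mu\~noz's calculation of the Floer homology of $S^1\times\Sigma$ \cite{Munoz-ring}, which the second approach also takes as its starting point. The algebraic device, replacing the inverse of a Dehn twist by the remainder of a positive relator, is a familiar one; see Auroux \cite[Section 4]{Auroux}. What we add is the observation that applying it to the K3 relator makes both Witten's conjecture and the analysis of elementary cobordisms unnecessary. The passage from Theorem \ref{thm:fibration} to Theorem \ref{thm:main} also becomes shorter when one varies the symplectic form on $X$ itself, rather than on its blowup as in \cite[Section 3]{Sivek}.

Section \ref{sec:background} states the results that we quote. Section \ref{sec:basic} shows that only $K_X$ can attain equality in Donaldson's bound. We build the fiber sum in Section \ref{sec:k3} and deduce Theorem \ref{thm:fibration} in Section \ref{sec:top}. Theorem \ref{thm:main} is proved in Section \ref{sec:proof}, and Section \ref{sec:nonsimple} removes the simple type hypothesis.

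\section{Background}\label{sec:background}

All $4$-manifolds are smooth, connected and oriented. We use the same notation for a surface, its homology class and the Poincar\'e dual class. Homology orientations affect only overall signs, and we choose them arbitrarily.

\subsection{Basic classes}

For $X$ closed with $b^+(X)>1$ and $w\in H^2(X;\zz)$, the Donaldson invariant $D^w_X$ is a linear function of polynomials in the point class $x$ and in classes of $H_2(X)$. One says that $X$ has \emph{simple type} if $D^w_X((x^2-4)z)=0$ for all $z$. The \emph{Donaldson series} is $\cald^w_X(h)=D^w_X((1+\frac x2)e^h)$.

\begin{theorem}[\cite{KM-embedded,FS}]\label{thm:structure}
Let $X$ have simple type, with $b_1(X)=0$ and $b^+(X)>1$ odd.
\begin{enumerate}
\item There is a finite set of \emph{basic classes} $K\in H^2(X;\zz)/\mathrm{torsion}$, closed under negation, and there are nonzero rational numbers $\beta_K$, such that for all $w$ and $h$
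\[ \cald^w_X(h)=e^{h\cdot h/2}\sum_K(-1)^{(w^2+K\cdot w)/2}\beta_K\,e^{K\cdot h}. \]
\item If $F\subset X$ is a connected surface of genus $g\geq2$ with $F^2>0$, then $K\cdot F+F^2\leq 2g-2$ for every basic class $K$.
\item The blowup $X\#\cpbar$ has simple type. Its basic classes are the classes $K\pm E$, where $K$ is basic for $X$ and $E$ is the exceptional sphere.
\end{enumerate}
A K3 surface has simple type, and its set of basic classes is $\{0\}$.
\end{theorem}

\subsection{The Floer homology of $S^1\times\Sigma$}

Let $\Sigma$ be a closed surface of genus $g\geq2$ with a marked point $*$. Let $I$ be the instanton Floer homology of $S^1\times\Sigma$ over $\cc$, for the $U(2)$ bundle with first Chern class dual to $S^1\times\{*\}$. We use the determinant one gauge group, as in \cite[Section 7]{KM-excision}. The space $I$ is finite dimensional and carries commuting operators $\mu(\Sigma)$ and $\mu(x)$.

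Let $M$ be a compact $4$-manifold with boundary $S^1\times\Sigma$, equipped with an oriented surface bounded by $S^1\times\{*\}$. Then $M$ has a relative invariant $\phi(M)\in I$; no condition on its Betti numbers is required. Two such manifolds can be glued, using a reflection of $S^1$, to form a closed manifold $W=M_1\cup M_2$. Their surfaces join to give a class $w\in H^2(W;\zz)$. The gluing theorem \cite[Chapter 6]{Don-book} provides a bilinear pairing on $I$ such that, if $b^+(W)>1$, then
\begin{equation}\label{eq:gluing}
D^w_W\big(f(\Sigma,x)\big)=\pm\big\langle f(\mu(\Sigma),\mu(x))\,\phi(M_1),\ \phi(M_2)\big\rangle
\end{equation}
for every polynomial $f$, with a sign independent of $f$. We need one further fact about $I$.

\begin{theorem}[Mu\~noz \cite{Munoz-ring}; see {\cite[Propositions 7.1 and 7.4]{KM-excision}}]\label{thm:munoz}
The generalized eigenspace of $\mu(\Sigma)$ on $I$ for the eigenvalue $2g-2$ is one dimensional.
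\end{theorem}

\subsection{Lefschetz pencils and relators}\label{ssec:relators}

A singular fiber of a Lefschetz pencil or fibration is \emph{irreducible} if its vanishing cycle does not separate the smooth fiber.

\begin{theorem}[Donaldson \cite{Don-pencils}, Smith {\cite[Theorem 3.10]{Smith}}]\label{thm:pencils}
Let $(X,\omega)$ be a closed symplectic $4$-manifold with $[\omega]$ rational. For arbitrarily large integers $k$, there is a Lefschetz pencil on $X$ whose smooth fibers are connected symplectic surfaces dual to $k[\omega]$ and whose singular fibers are irreducible.
\end{theorem}

See also \cite[Theorem 2.2 and Proposition 2.4]{DS}. The smooth fiber $F$ of such a pencil satisfies the adjunction formula
\begin{equation}\label{eq:adjunction}
2g(F)-2=K_X\cdot F+F^2,
\end{equation}
so $g(F)\to\infty$ as $k\to\infty$. Blowing up the $n=F^2$ base points of a pencil gives a Lefschetz fibration with fiber $\Sigma=F-E_1-\dots-E_n$. The exceptional spheres $E_i$ are sections, so $E_i\cdot\Sigma=1$.

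By a \emph{pointed fibration} we mean a Lefschetz fibration $X\to S^2$ with fiber $\Sigma$, together with a section $S$. Over a disk of regular values, identify $(X,S)$ with $\Delta=(D^2\times\Sigma,\,D^2\times\{*\})$. Let $X^\circ$ be the closure of the complement of $\Delta$, so that $X=X^\circ\cup\Delta$. A \emph{fiber sum} of two pointed fibrations is the pointed fibration $X_1^\circ\cup X_2^\circ$, formed using any choice of these identifications.

Let $\Gamma$ be the mapping class group of $(\Sigma,*)$. A \emph{relator} is a word in right-handed Dehn twists $t_c$, about curves $c\subset\Sigma\setminus\{*\}$, whose product in $\Gamma$ is $1$. We use the standard dictionary \cite[Chapter 8]{GS}, \cite[Section 2]{Auroux}:
\begin{itemize}
\item A relator $u$ determines a pointed fibration $X_u$ whose vanishing cycles are the curves in $u$. Every pointed fibration arises in this way.
\item Permuting $u$ cyclically, or conjugating all of its letters by one element of $\Gamma$, gives a relator with an isomorphic pointed fibration.
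\item If $u$ and $v$ are relators, then $X_{uv}$ is a fiber sum of $X_u$ and $X_v$.
\end{itemize}

\section{Symplectic forms and basic classes}\label{sec:basic}

Donaldson's inequality holds on an open set of classes $[\omega]$, and this alone settles the case of equality.

\begin{lemma}\label{lem:unique}
Let $(X,\omega)$ be as in Theorem \ref{thm:main}. If a basic class $K$ satisfies $K\cdot[\omega]\geq K_X\cdot[\omega]$, then $K=K_X$.
\end{lemma}

\begin{proof}
Nondegeneracy is an open condition, so every class $\alpha$ in some neighborhood $U\subset H^2(X;\rr)$ of $[\omega]$ contains a symplectic form with canonical class $K_X$. If $\alpha\in U$ is rational, take a surface $F$ dual to a large multiple of $\alpha$ as in Theorem \ref{thm:pencils}. Comparing Theorem \ref{thm:structure}(2) with \eqref{eq:adjunction} gives $(K_X-K)\cdot\alpha\geq0$.

By continuity, the linear function $\alpha\mapsto(K_X-K)\cdot\alpha$ is nonnegative on all of $U$. By hypothesis it is nonpositive at $[\omega]$, so it has a local minimum there. It therefore vanishes identically, and $K=K_X$ modulo torsion.
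\end{proof}

\section{A fiber sum of K3 pencils}\label{sec:k3}

Fix $g\geq3$ and a smooth K3 surface of degree $2g-2$ in $\mathbb{CP}^g$ \cite[Chapter VIII]{Beauville}. A generic pencil of hyperplane sections is a Lefschetz pencil \cite[Section 2.1]{Voisin}, of genus $g$ and with $2g-2$ base points. Let $N$ be the fibration obtained by blowing up these points, pointed by the section $E_1$.

\begin{lemma}\label{lem:k3-word}
For every nonseparating curve $c$ in $\Sigma$ that avoids $*$, there is a word $r$ in right-handed Dehn twists such that $t_c\,r$ is a relator for $N$.
\end{lemma}

\begin{proof}
Since $N$ has a section, $H_1(N)$ is the quotient of $H_1(\Sigma)$ by the vanishing cycles. As $H_1(N)=0$, a relator for $N$ must contain a twist about some nonseparating curve $c'$. Permute the relator cyclically to put this twist first. Then conjugate by an element of $\Gamma$ taking $c'$ to $c$, which exists by the classification of surfaces.
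\end{proof}

\begin{proposition}\label{prop:sum}
Let $X$ be a pointed fibration of genus $g\geq3$ with $m\geq1$ singular fibers, all irreducible. Then there are pointed fibrations $W_1=N,W_2,\dots,W_m$ and $Z$ such that each $W_{j+1}$ is a fiber sum of $W_j$ and $N$, and $W_m$ is a fiber sum of $X$ and $Z$.
\end{proposition}

\begin{proof}
Let $t_1\cdots t_m$ be a relator for $X$. By Lemma \ref{lem:k3-word} there are words $r_j$ such that each $t_jr_j$ is a relator for $N$. Put
\[ u_j=t_1\cdots t_j\,r_j\cdots r_1. \]
Cancelling from the middle shows that $u_j$ is a relator, and we let $W_j=X_{u_j}$. The word $u_{j+1}$ is a cyclic permutation of
\[ (r_j\cdots r_1\,t_1\cdots t_j)\,(t_{j+1}r_{j+1}), \]
whose first factor is a cyclic permutation of $u_j$. Hence $W_{j+1}$ is a fiber sum of $W_j$ and $N$. Finally, $u_m$ and $t_1\cdots t_m$ are relators, so $v=r_m\cdots r_1$ is one too. Since $u_m=(t_1\cdots t_m)\,v$, we may take $Z=X_v$.
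\end{proof}

\section{The top coefficient of a fiber sum}\label{sec:top}

Choose a polynomial $P$ such that $P(2g-2)=1$ and $P(\mu(\Sigma))$ vanishes on the generalized eigenspaces of $\mu(\Sigma)$ for all eigenvalues other than $2g-2$. By Theorem \ref{thm:munoz}, $P(\mu(\Sigma))$ is the projection onto a line, and it does not depend on $P$. So the operator
\[ T=\big(1+\tfrac12\mu(x)\big)P(\mu(\Sigma)) \]
has rank at most one, and there are linear functions $\ell,\ell'\colon I\to\cc$ with
\[ \langle Ta,b\rangle=\ell(a)\,\ell'(b)\qquad\text{for all }a,b\in I. \]

\begin{definition}
The \emph{top coefficient} of a pointed fibration $(X,S)$ with $b^+(X)>1$ is
\[ \tau(X)=D^S_X\big((1+\tfrac x2)P(\Sigma)\big). \]
We call a pointed fibration $X$ \emph{good} if $b^+(X)>1$ and $\tau(X)\neq0$.
\end{definition}

Applying \eqref{eq:gluing} to the two pieces of $X=X^\circ\cup\Delta$, in either order, gives
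\begin{equation}\label{eq:tau}
\tau(X)=\pm\,\ell(\phi(X^\circ))\,\ell'(\phi(\Delta))=\pm\,\ell(\phi(\Delta))\,\ell'(\phi(X^\circ)).
\end{equation}
In particular $\tau(X)$ is independent of $P$. We are free to multiply $P(s)$ by $(s-c)/(2g-2-c)$ for any $c\neq2g-2$. Thus we may assume that $P$ vanishes, to any given order, at any finitely many such numbers $c$.

\begin{lemma}\label{lem:tau-basic}
If the pointed fibration $X$ has simple type, $b_1(X)=0$ and $b^+(X)>1$, then
\[ \tau(X)=\sum_{K\cdot\Sigma=2g-2}\pm\beta_K, \]
where the sum is over basic classes.
\end{lemma}

\begin{proof}
Since $\Sigma^2=0$, we have $\cald^S_X(s\Sigma)=\sum_K\pm\beta_Ke^{sK\cdot\Sigma}$. Applying $P(d/ds)$ at $s=0$ gives $\tau(X)=\sum_K\pm\beta_KP(K\cdot\Sigma)$. Now choose $P$ to vanish at all values $K\cdot\Sigma$ other than $2g-2$.
\end{proof}

The next lemma is a qualitative form of Mu\~noz's formula \cite[Theorem 9]{Munoz-gluing}, without its simple type hypotheses.

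\begin{lemma}\label{lem:sum}
Let $W$ be a fiber sum of pointed fibrations $X_1$ and $X_2$.
\begin{enumerate}
\item If $X_1$ and $X_2$ are good, then so is $W$.
\item If $W$ is good and $b^+(X_1)>1$, then $X_1$ is good.
\end{enumerate}
\end{lemma}

\begin{proof}
If $b^+(W)>1$, then \eqref{eq:gluing} gives
\begin{equation}\label{eq:tau-sum}
\tau(W)=\pm\,\ell(\phi(X_1^\circ))\,\ell'(\phi(X_2^\circ)).
\end{equation}

(1) The fiber and section of $X_i$ span a plane of signature $(1,1)$ in $H_2(X_i;\rr)$. Since $b^+(X_i)>1$, some integral class of positive square is orthogonal to this plane, and it can be represented in $X_i^\circ$. Thus $W$ contains two disjoint surfaces of positive square, and $b^+(W)>1$. Both factors in \eqref{eq:tau-sum} are nonzero, by \eqref{eq:tau} for $X_1$ and for $X_2$.

(2) We have $\ell(\phi(X_1^\circ))\neq0$ by \eqref{eq:tau-sum}, and $\ell'(\phi(\Delta))\neq0$ by \eqref{eq:tau} for $W$. The product of these numbers is $\pm\tau(X_1)$.
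\end{proof}

\begin{proposition}\label{prop:good}
Every pointed fibration $X$ of genus $g\geq3$ with irreducible fibers and $b^+(X)>1$ is good.
\end{proposition}

\begin{proof}
We have $b^+(N)=3$, and by Theorem \ref{thm:structure} the basic classes of $N$ are $\pm E_1\pm\dots\pm E_{2g-2}$. Exactly one of them takes the value $2g-2$ on $\Sigma$, so $N$ is good by Lemma \ref{lem:tau-basic}.

Since $b^+(S^2\times\Sigma)=1$, the fibration $X$ has at least one singular fiber, and Proposition \ref{prop:sum} applies. Lemma \ref{lem:sum}(1) shows inductively that $W_1,\dots,W_m$ are good. Lemma \ref{lem:sum}(2), applied to $W_m$, then shows that $X$ is good.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fibration}]
By Proposition \ref{prop:good}, the sum in Lemma \ref{lem:tau-basic} is nonzero, so it has at least one term.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

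Take a pencil on $X$ as in Theorem \ref{thm:pencils}, with fiber $F=k[\omega]$ of genus $g\geq3$. Blow up its $n=F^2$ base points to obtain a fibration $\tilde X$ with fiber $\Sigma$. It satisfies the hypotheses of Theorem \ref{thm:fibration}, so it has a basic class $\tilde K$ with $\tilde K\cdot\Sigma=2g-2$. By Theorem \ref{thm:structure}(3), $\tilde K=K+\sum a_iE_i$ with $K$ basic for $X$ and $a_i=\pm1$. Using \eqref{eq:adjunction}, we find
\[ K_X\cdot F+n=2g-2=K\cdot F+\sum_{i=1}^n a_i\leq K\cdot F+n. \]
Thus $K\cdot[\omega]\geq K_X\cdot[\omega]$, and Lemma \ref{lem:unique} gives $K=K_X$. This proves (1).

Lemma \ref{lem:unique} also says that every basic class $K\neq K_X$ satisfies $K\cdot[\omega]<K_X\cdot[\omega]$. The set of basic classes is closed under negation, so (2) follows.

Finally, Theorem \ref{thm:structure}(1) writes $e^{-h\cdot h/2}\,\cald^w_X(h)$ as a Laurent polynomial in $e$ with rational coefficients. Only $K_X$ contributes to the power $e^{K_X\cdot h}$, whose coefficient is therefore $\pm\beta_{K_X}\neq0$. Since $e$ is transcendental, $\cald^w_X(h)\neq0$. This proves (3). \qed

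\section{Symplectic manifolds of arbitrary type}\label{sec:nonsimple}

Proposition \ref{prop:good} does not assume simple type, so the same argument works with Mu\~noz's general notion of basic class. Let $X$ be closed, with $b_1(X)=0$ and $b^+(X)>1$ odd. The following facts are taken from \cite{Munoz-basic}, \cite[Theorem 1.7]{Munoz-higher} and \cite[Section 1]{Munoz-nonsimple}, and they replace the three parts of Theorem \ref{thm:structure}.

\begin{enumerate}
\item[(a)] There is a finite set of basic classes $K$, independent of $w$ and closed under negation, and there are nonzero polynomials $p_K$ depending on $w$, such that
\begin{align*}
D^w_X(e^{h+\lambda x})={}&e^{h\cdot h/2+2\lambda}\sum_Kp_K(h,\lambda)\,e^{K\cdot h}\\
&+i^{-d_0}e^{-h\cdot h/2-2\lambda}\sum_Kp_K(ih,-\lambda)\,e^{iK\cdot h},
\end{align*}
where $d_0=-w^2-\frac32(1+b^+(X))$. The \emph{order} $d(K)=2\deg_\lambda p_K$ is independent of $w$, and $p_K$ is constant when $d(K)=0$.
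\item[(b)] If $F\subset X$ is a connected surface of genus $g\geq2$ with $F^2>0$, then $K\cdot F+F^2+2d(K)\leq2g-2$.
\item[(c)] The basic classes of $X\#\cpbar$ are the classes $K\pm(2j+1)E$ with $K$ basic for $X$, $j\geq0$ and $j(j+1)\leq d(K)$. Such a class has order $d(K)-j(j+1)$.
\end{enumerate}

Compare the following statement with the final corollary of \cite{Sivek}.

\begin{theorem}
Let $(X,\omega)$ and $h$ be as in Theorem \ref{thm:main}, but do not assume that $X$ has simple type. Then conclusions \textup{(1)} and \textup{(2)} still hold, and $d(K_X)=0$. Moreover, for every $w$ there are infinitely many $m$ with $D^w_X(h^m)\neq0$.
\end{theorem}

\begin{proof}
By (b), Lemma \ref{lem:unique} holds with the same proof. Take $F$ and $\tilde X$ as in Section \ref{sec:proof}, with section $S=E_1$, so that $\tau(\tilde X)\neq0$ by Proposition \ref{prop:good}.

By (a), the function $D^S_{\tilde X}(e^{s\Sigma+\lambda x})$ is a finite sum of terms $q(s,\lambda)e^{\pm2\lambda+cs}$. Here $q$ is a polynomial, and $c$ is $\tilde K\cdot\Sigma$ or $i\tilde K\cdot\Sigma$ for a basic class $\tilde K$. We obtain $\tau(\tilde X)$ by applying $(1+\frac12\partial_\lambda)P(\partial_s)$ at $s=\lambda=0$, and we can choose $P$ to kill every term with $c\neq2g-2$. Hence some $\tilde K$ satisfies $\tilde K\cdot\Sigma=2g-2$.

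Repeated use of (c) gives $\tilde K=K+\sum a_iE_i$, with $K$ basic for $X$, $|a_i|=2j_i+1$ and $\sum j_i(j_i+1)\leq d(K)$. Since $2j_i\leq j_i(j_i+1)$, it follows from (b) that
\[ K\cdot F+F^2+2d(K)\leq2g-2=K\cdot F+\sum a_i\leq K\cdot F+F^2+d(K). \]
So $d(K)=0$ and $K\cdot F+F^2=2g-2$. By \eqref{eq:adjunction} and Lemma \ref{lem:unique} we have $K=K_X$, and conclusions (1) and (2) follow as before.

In the expression (a) for $D^w_X(e^{sh})$, the term $p_{K_X}e^{s^2h\cdot h/2+sK_X\cdot h}$ now dominates all the others as $s\to+\infty$. Since $h\cdot h>0$, this function of $s$ is not a polynomial, so infinitely many of its Taylor coefficients are nonzero.
\end{proof}

\end{document}
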